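\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\tX}{\tilde X}
\newcommand{\CT}{\operatorname{CT}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Slightly off-shell dual conformal pentagon ladders\\ at any loop order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate the slightly off-shell expansion of an infinite family of five-point integrals: a pentagon with an arbitrary linear numerator and two box ladders of arbitrary lengths attached to it. The family contains the two-loop dual conformal pentabox and double boxes, the scalar pentabox, and three-loop integrals recently evaluated by the method of regions. We derive an exact Mellin representation. We then show that, at every loop order, the leading and next-to-leading powers are residues of a single product of $\Gamma$-functions. All higher powers follow from the same product and a finite recursion, and they contain only logarithms and Riemann zeta values. For the pentabox ladder we give explicit all-loop formulas through next-to-leading power. At two loops they reproduce the known results, apart from the overall sign of the published power correction, which we correct.
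\end{abstract}

\section{Introduction}

Planar amplitudes on the Coulomb branch of $\mathcal N=4$ supersymmetric Yang-Mills theory, with massive legs and massless propagators, are built from finite integrals with exact dual conformal invariance (DCI) \cite{magic,CHC}. At four points the basic examples are the ladders, which are known at any loop order \cite{UD}. At five points the integrals have been calculated one at a time, even when the legs are only slightly off shell.

The two-loop pentabox was evaluated in this limit in Ref.~\cite{BS}. Bork, Lee and Onishchenko \cite{BLO} reduced it to logarithms by applying the method of regions with a DCI-preserving regularization. Lee \cite{Lee} added the first power correction and the pentabox without numerator. Two-loop integrals in other limits and in general kinematics were studied in Refs.~\cite{BFG,KY}. The highest order reached so far is three loops at leading power \cite{three}, where the pentabox ladder alone has 54 nonzero regions. Higher orders are of interest because the all-order proposals for the amplitude made in Refs.~\cite{amp} and \cite{BFKS} first differ at four loops.

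In this paper we solve a two-parameter family of five-point integrals for any number of loops and to any order in the off-shellness. It includes all four two-loop integrals evaluated in Ref.~\cite{Lee} and, up to magic identities \cite{magic}, seven of the nine integrals of Ref.~\cite{three}. The main result is Eq.~\eqref{eq:main}, supplemented by the recursion \eqref{eq:rec}. No regularization is needed, and the sum over regions is replaced by one product of $\Gamma$-functions. The reason is that a short ladder is a derivative of a longer one. We may therefore send the length to infinity, and in this limit only one term of the Mellin amplitude survives.

We use three known tools: loop-by-loop Feynman parametrization in embedding space \cite{PSV,train}, Symanzik's star formula \cite{Sym}, and the Laplace equation which removes a rung \cite{magic,DHT,ell}. Resummations and Mellin transforms of four-point ladders can be found in Refs.~\cite{Isaev,AKKNR}. Pentagon ladders with exactly light-like legs and chiral numerators were resummed in Refs.~\cite{Omega,HLTY}, and $\Gamma$-functions of the type appearing in Eq.~\eqref{eq:H} occur in Ref.~\cite{Omega}.

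\section{DCI-preserving Mellin representation}

We represent the dual points $r_i$ by null six-vectors $X_i$ with $(X_i,X_j)=r_{ij}^2$, and an integration point $y$ by $Y$. Indices are taken modulo 5, and
\begin{equation}
Q(Z)=\tfrac12(Z,Z),\qquad s_i=r_{i-1,i+1}^2,\qquad
v_i=\frac{r_{i+2,i-2}^2\,s_i}{s_{i+2}\,s_{i-2}},\qquad L_i=\log v_i .
\end{equation}
A ladder of $N$ boxes joining $r_i$ to $y$ is defined by
\begin{equation}\label{eq:G}
G^{(i)}_0(y)=\frac1{(X_i,Y)},\qquad
G^{(i)}_{N+1}(y)=\int\frac{d^4y'}{\pi^2}\,
\frac{s_i\,G_N^{(i)}(y')}{(Y,Y')(X_{i-1},Y')(X_{i+1},Y')}.
\end{equation}
Consider the planar $(N+M+1)$-loop integral
\begin{equation}\label{eq:P}
P_{N,M}[K]=\int\frac{d^4y}{\pi^2}\,
\frac{(K,Y)\,G_N^{(1)}(y)\,G_M^{(4)}(y)}{(X_2,Y)(X_3,Y)(X_5,Y)},\qquad N,M\geqslant0,
\end{equation}
where $K$ is any six-vector. The choice $K=X_i$ gives a DCI integral. For example, the pentabox of Refs.~\cite{BLO,Lee} is $PB=s_3s_4P_{1,0}[X_1]$. The vector $X_\infty$ with $(X_\infty,Y)=1$ gives the integral without numerator.

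At fixed $K$ the integral \eqref{eq:P} has degree $-1$ in each $X_i$. We rescale the $X_i$ so that all $s_i=1$. Then $(X_{i+2},X_{i-2})=v_i$.

\subsection*{The ladders}

We shall need two standard Feynman parametrizations. The first is
\begin{equation}\label{eq:box}
\int\frac{d^4y'}{\pi^2}\frac1{(Y,Y')(A,Y')(B,Y')(C,Y')}
=\int_0^\infty\frac{dt\,dt'}{(Y,Z)\,Q(Z)},\qquad Z=A+tB+t'C,
\end{equation}
where $Y$ is null. The second, with the projective measure $d^4t$ on $t_i\geqslant0$, is
\begin{equation}\label{eq:pent}
\int\frac{d^4y}{\pi^2}\frac{(K,Y)}{\prod_{i=1}^5(A_i,Y)}
=2\int d^4t\,\frac{(K,Z)}{Q(Z)^3},\qquad Z=\sum_it_iA_i .
\end{equation}

We project the end point of each ladder onto the space orthogonal to its two sides:
\begin{equation}
\tX_1=X_1-v_3X_2-v_4X_5,\qquad \tX_4=X_4-v_2X_3-v_1X_5,\qquad \tX_{2,3,5}=X_{2,3,5}.
\end{equation}
In this basis
\begin{equation}\label{eq:Q}
Q\Big(\sum_i\tau_i\tX_i\Big)=\sum_id_i\,\tau_{i-1}\tau_{i+1}+v_5\tau_2\tau_3-v_3v_4\tau_1^2-v_1v_2\tau_4^2,
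\end{equation}
where $d_1=d_4=1$ and
\begin{equation}\label{eq:d}
d_2=1-v_4-v_3v_5,\qquad d_3=1-v_1-v_2v_5,\qquad d_5=1-v_2-v_3+v_2v_3v_5 .
\end{equation}

The vector $A_1=\tX_1+x_3v_3X_2+x_4v_4X_5$ equals $X_1$ at $x_3=x_4=1$ and has $Q(A_1)=v_3v_4(x_3x_4-1)$. Induction with Eq.~\eqref{eq:box} therefore gives
\begin{equation}\label{eq:mu}
G_N^{(1)}(y)=\int\frac{d\mu_N(x_3,x_4)}{(A_1,Y)},\qquad
d\mu_{N+1}(x,x')=\frac{dx\,dx'}{xx'-1}\;\mu_N\big([1,x]\times[1,x']\big),
\end{equation}
where $\mu_0$ is the unit mass at $(1,1)$. The $\mu_N$ are positive measures on $[1,\infty)^2$, independent of the kinematics. The same formula holds for $G_M^{(4)}$ with $A_4=\tX_4+x_2v_2X_3+x_1v_1X_5$.

Let $h_N(a,b)=\int x^{-a}x'^{-b}\,d\mu_N$ for $\Re a,\Re b>0$. Expanding $1/(xx'-1)$ in Eq.~\eqref{eq:mu} as a geometric series, we find
\begin{equation}
h_0=1,\qquad h_{N+1}(a,b)=\sum_{j\geqslant0}\frac{h_N(a+j,b+j)}{(a+j)(b+j)} .
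\end{equation}
Thus $h_N$ is the complete symmetric function of degree $N$ of the numbers $1/[(a+j)(b+j)]$, and
\begin{equation}\label{eq:H}
H(g;a,b)=\sum_Ng^Nh_N(a,b)=\prod_{j\geqslant0}\Big[1-\frac g{(a+j)(b+j)}\Big]^{-1}
=\frac{\Gamma(a_+)\Gamma(a_-)}{\Gamma(a)\Gamma(b)},
\end{equation}
with $a_++a_-=a+b$ and $a_+a_-=ab-g$. This continues $h_N$ to a meromorphic function, with poles only where $a$ or $b$ is a nonpositive integer.

\subsection*{The pentagon}

We insert Eq.~\eqref{eq:mu} into Eq.~\eqref{eq:P} and apply Eq.~\eqref{eq:pent}. The resulting $Q(Z)$ is a polynomial in the invariants with nonnegative coefficients. Hence the parametric integral converges for all positive invariants if it converges for one choice, and it is then analytic in them. Convergence will follow from the finiteness of its Mellin transform. As usual, this integral defines the continuation from real Euclidean points to small positive $v_i$.

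Now write $Z=\sum\tau_i\tX_i$. The change $t\to\tau$ has unit Jacobian. For small $v_i$ the $d_i$ are positive, and we can remove them from Eq.~\eqref{eq:Q} by rescaling the $\tau_i$. This gives
\begin{equation}\label{eq:dec}
P_{N,M}[K]=\sum_{k=1}^5\frac{\kappa_k\;c_k^{N,M}(w)}{d_{k-1}d_kd_{k+1}},\qquad
\kappa_k=(K,\tX_k),\qquad w_i=\frac{v_i\,d_i}{d_{i+2}\,d_{i-2}},
\end{equation}
where
\begin{multline}\label{eq:c}
c_k^{N,M}(w)=\int d\mu_N(x_3,x_4)\,d\mu_M(x_2,x_1)
\int\frac{2\tau_k\,d^4\tau}{(Q_0-w_3w_4\tau_1^2-w_1w_2\tau_4^2)^3}\\
\times\Theta(\tau_2-x_3w_3\tau_1)\,\Theta(\tau_3-x_2w_2\tau_4)\,\Theta(\tau_5-x_4w_4\tau_1-x_1w_1\tau_4).
\end{multline}
Here $\Theta$ is the step function and $Q_0=\sum_i\tau_{i-1}\tau_{i+1}+w_5\tau_2\tau_3$. The step functions keep the denominator positive for all positive $w_i$. We may therefore expand it in a series of positive terms:
\begin{equation}
\frac2{(Q_0-w_3w_4\tau_1^2-w_1w_2\tau_4^2)^3}
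=\sum_{j,l\geqslant0}\frac{\Gamma(3+j+l)}{j!\,l!}\,
\frac{(w_3w_4\tau_1^2)^j(w_1w_2\tau_4^2)^l}{Q_0^{3+j+l}} .
\end{equation}

Let us compute $\mathcal M_k^{N,M}(z)=\int_0^\infty c_k^{N,M}\prod_iw_i^{z_i-1}dw_i$. For real $z$ everything is positive, so the order of operations is immaterial. The integrals over $w_2,w_3$ are integrals of powers. The integral over $(w_1,w_4)$ is a Dirichlet integral, and that over $w_5$ is a beta function. The integrals over $\mu_N$ and $\mu_M$ then produce $h_N$ and $h_M$. What remains is the star integral
\begin{equation}\label{eq:star}
\Gamma(\omega)\int\frac{d^4\tau\,\prod_i\tau_i^{\nu_i-1}}{(\sum_i\tau_{i-1}\tau_{i+1})^{\omega}}
=\prod_i\Gamma(\omega-\nu_{i+2}-\nu_{i-2}),\qquad \sum_i\nu_i=2\omega .
\end{equation}
(To obtain it, exponentiate the denominator and use its five monomials as variables.) In our case $\omega=3+j+l-z_5$ and
\[
(\nu_i-\delta_{ik})_{i=1}^5=(1-z_3-z_4,\ 1+j+z_3-z_5,\ 1+l+z_2-z_5,\ 1-z_1-z_2,\ 1+j+l+z_1+z_4).
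\]
To write the result we introduce the linear forms
\begin{equation}\label{eq:ell}
\ell_1=z_1,\quad \ell_2=z_2-z_4-z_5,\quad \ell_3=z_3-z_1-z_5,\quad \ell_4=z_4,\quad \ell_5=z_5-z_2-z_3 .
\end{equation}
We also put $\lambda_i=0$ for $i=k\pm2$ and $\lambda_i=1$ otherwise. The two zeros are neighbours, so $\lambda_i=0$ implies $\lambda_{i\pm2}=1$. Then
\begin{equation}\label{eq:M}
\mathcal M_k^{N,M}=\Gamma(z_5)\,\Gamma(\lambda_2+\ell_2)\,\Gamma(\lambda_3+\ell_3)\,\Gamma(\lambda_5+\ell_5)
\sum_{j,l\geqslant0}\sigma_{jl}\,h_N(z_3+j,z_4+j)\,h_M(z_2+l,z_1+l),
\end{equation}
where
\begin{equation}
\sigma_{jl}=\frac{\Gamma(z_4+j)\,\Gamma(z_1+l)\,\Gamma(\lambda_1+z_1+j)\,\Gamma(\lambda_4+z_4+l)}
{j!\,l!\,(z_3+j)(z_2+l)\,\Gamma(1+z_1+z_4+j+l)} .
\end{equation}
The integrations in each term converge at $\Re z_i=(3-2\lambda_i)\epsilon$ with small $\epsilon>0$.

It remains to bound the double sum. Let $\Re z$ be bounded, and let $z_1,\dots,z_4$ stay a fixed distance from the nonpositive integers. The functions $h_N,h_M$ in Eq.~\eqref{eq:M} are then bounded uniformly in $j,l$. For arguments with positive real part, Euler's integrals give
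\[
|\Gamma(u)|\leqslant\Gamma(\Re u),\qquad
|\Gamma(u)|\leqslant2^{\Re u/2}\,\Gamma(\Re u)\,e^{-\pi|\Im u|/4},\qquad
|B(u,u')|\leqslant B(\Re u,\Re u') .
\]
The second bound comes from rotating the contour by $\pi/4$. For $l\leqslant j$ we apply these bounds to $\Gamma(\lambda_1+z_1+j)$, $\Gamma(\lambda_4+z_4+l)$ and $B(1+z_4+j,z_1+l)$, respectively, after raising the arguments by a fixed integer with $\Gamma(u+1)=u\Gamma(u)$. The powers $j^{\pm\Re z_1}$ cancel between the first and the third bound. Using $\binom{j+l}l\geqslant2^l$ we get, with some constant $C$,
\begin{equation}\label{eq:bound}
|\sigma_{jl}|\leqslant C\,(1+|z|)^C\,e^{-\pi|\Im z_4|/4}\;\frac{(1+l)^C\,2^{-l/2}}{(1+j)^2},\qquad l\leqslant j .
\end{equation}
For $j\leqslant l$ the same holds with $j\leftrightarrow l$ and $z_4\to z_1$.

So the sum converges absolutely, and its only poles lie at nonpositive integer $z_1,\dots,z_4$. The forms $z_5,\ell_2,\ell_3,\ell_5$, together with either $z_1$ or $z_4$, are linearly independent. Hence $\mathcal M_k^{N,M}$ decays exponentially in every imaginary direction, and we have the exact representation
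\begin{equation}\label{eq:MB}
c_k^{N,M}(w)=\int_{\Re z_i=(3-2\lambda_i)\epsilon}\frac{d^5z}{(2\pi i)^5}\;\mathcal M_k^{N,M}(z)\,w^{-z},
\qquad w^{-z}=\prod_iw_i^{-z_i}.
\end{equation}

\section{Slightly off-shell expansion}

We now let $v_i\propto m^2\to0$, so that also $w_i\sim m^2$. Symbols $O(\cdot)$ are understood up to powers of logarithms.

\subsection*{Moving the contours}

The $z_5$ integral in Eq.~\eqref{eq:MB} is Barnes' integral for the Gauss function \cite[Eq.~15.6.7]{DLMF}. It equals
\[
\frac{\Gamma(p)\Gamma(q)\Gamma(p+u)\Gamma(q+u)}{\Gamma(p+q+u)}\;{}_2F_1(p,q;p+q+u;1-w_5),
\]
with $p=\lambda_2+z_2-z_4$, $q=\lambda_3+z_3-z_1$ and $u=\lambda_5-z_2-z_3$. Its singularities come only from the four $\Gamma$-functions in the numerator. The arguments $p+u=\lambda_2+\lambda_5-z_3-z_4$ and $q+u=\lambda_3+\lambda_5-z_1-z_2$ keep a positive real part when contours move to the left. We move them in three steps.
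\begin{enumerate}
\item Move $z_1$ and $z_4$. This increases $\Re p$ and $\Re q$, so we cross only the poles at nonpositive integers. We keep their contributions as integrals over small circles.
\item Move $z_2$ and $z_3$. Near each nonpositive integer we cross a pole of the double sum, and possibly a pole of $\Gamma(p)$ or $\Gamma(q)$. In the latter case a circle larger than the $z_4$ or $z_1$ circle, respectively, encloses both.
\item So far the $z_5$ contour could be kept in $\Re z_5\leqslant3\epsilon$. Now move it, collecting the poles of $\Gamma(z_5)\Gamma(\lambda_5+\ell_5)$ but not those of $\Gamma(\lambda_2+\ell_2)\Gamma(\lambda_3+\ell_3)$.
\end{enumerate}
By the exponential decay, a term in which some contour has reached $\Re z_i=-n-\frac12$ is $O(m^{2n})$. We obtain the asymptotic series
\begin{equation}\label{eq:series}
c_k^{N,M}\sim\sum_{\mathbf n\in\mathbb Z_{\geqslant0}^5}w^{\mathbf n}\,c^{N,M}_{k,\mathbf n},\qquad
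w^{\mathbf n}c_{k,\mathbf n}^{N,M}=\oint_{T_{\mathbf n}}\frac{d^5z}{(2\pi i)^5}\,\mathcal M_k^{N,M}\,w^{-z},
\end{equation}
where $T_{\mathbf n}$ is the torus
\begin{equation}\label{eq:torus}
T_{\mathbf n}:\quad|z_i+n_i|=\rho_i=\rho\cdot10^{\,2n_i-\lambda_i},\qquad\rho\ \text{small}.
\end{equation}
Let us check that these radii implement steps 2 and 3. For $i=2,3,5$, the function $\Gamma(\lambda_i+\ell_i)$ is singular at $z=-\mathbf n$ only if $n_i\geqslant\lambda_i+n_{i+2}+n_{i-2}$. In that case $\rho_i\geqslant10\rho_{i\pm2}$. The pole then lies inside the $z_i$ circle and outside the other two circles, as required. The poles of $\Gamma(p)$ and $\Gamma(q)$ are covered by the case $n_5=0$.

Near $z=-\mathbf n$ the integrand is a holomorphic function divided by a product of linear forms. By homogeneity only one order of its Taylor series contributes, so $c_{k,\mathbf n}^{N,M}$ is a polynomial in $\log w_i$. The series may be differentiated term by term, since $\theta_i=w_i\,\partial/\partial w_i$ multiplies the integrand by $-z_i$. Note also that $T_{\mathbf n}$ does not depend on $N$ and $M$.

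\subsection*{Removing a rung}

At fixed $K$ the point $r_1$ enters Eq.~\eqref{eq:P} through one propagator. Using $\Box\,r^{-2}=-4\pi^2\delta^4(r)$ we get
\begin{equation}\label{eq:lap}
-\frac{r_{12}^2r_{15}^2}{4s_1}\,\Box_1P_{N,M}=P_{N-1,M},\qquad
P_{-1,M}[K]\equiv\frac{(K,X_1)}{s_1s_2}\,G_M^{(4)}(r_1).
\end{equation}
Here $G_0^{(4)}(r_1)=1/s_5$, and $G_M^{(4)}(r_1)=s_4P_{0,M-1}[X_2]$ for $M\geqslant1$.

On a function of degree $-1$ in the products $(X_1,A)$, the operator $-\frac14\Box_1$ acts as $\frac12\sum_{A,B}(A,B)\,\partial_{(X_1,A)}\partial_{(X_1,B)}$. The derivation of Eq.~\eqref{eq:dec} from Eq.~\eqref{eq:Q} needs only $s_1=s_4=1$, so we may treat $v_i$, $d_{2,3,5}$ and $\kappa_k$ there as independent scalar products. Five of them involve $X_1$. Two are $v_3$ and $v_4$. The other three are $d_2,d_5,\kappa_1$, which are the products of $X_1$ with the parts of $X_3,\tX_4,K$ orthogonal to $X_2$ and $X_5$. Since $P_{N,M}$ is linear in $\kappa_1$, the operator in Eq.~\eqref{eq:lap} becomes $v_3v_4(\partial_{v_3}\partial_{v_4}+\mathcal B)$ with
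\begin{equation}
\mathcal B=-v_5\partial_{d_2}^2-d_3\partial_{d_2}\partial_{d_5}-v_1v_2\partial_{d_5}^2
+\big[(\kappa_3-\kappa_2-v_5\kappa_5)\partial_{d_2}+(\kappa_4-d_3\kappa_5)\partial_{d_5}\big]\partial_{\kappa_1}.
\end{equation}
By analyticity the equation holds for all positive invariants. We apply it to Eq.~\eqref{eq:dec}, set $d_i=1$, and compare the coefficients of $\kappa_k$. For the column $c=(c_k)$ this gives
\begin{equation}\label{eq:DE}
(\theta_3\theta_4+w_3w_4\mathsf B)\,c^{N,M}=c^{N-1,M},\qquad
(\theta_1\theta_2+w_1w_2\mathsf B')\,c^{N,M}=c^{N,M-1}.
\end{equation}
The matrix $\mathsf B$ represents $\mathcal B$. Its entries are polynomials in $w_i$ and $\theta_i$ with integer coefficients. The second equation is the image of the first under the symmetry $1\leftrightarrow4$, $2\leftrightarrow3$, $N\leftrightarrow M$.

\subsection*{The limit of long ladders}

Suppose that $n_1n_2=n_3n_4=0$. The terms with $\mathsf B$ and $\mathsf B'$ do not contribute to such a power $w^{\mathbf n}$. Equations \eqref{eq:series} and \eqref{eq:DE} then give, for every $R\geqslant0$,
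\begin{equation}\label{eq:up}
w^{\mathbf n}c_{k,\mathbf n}^{N,M}=\oint_{T_{\mathbf n}}\frac{d^5z}{(2\pi i)^5}\,(z_1z_2z_3z_4)^R\,\mathcal M_k^{N+R,M+R}\,w^{-z}.
\end{equation}
We take the limit $R\to\infty$ on the right-hand side.

Let $(a,b)$ stand for $(z_3,z_4)$ or $(z_2,z_1)$. On $T_{\mathbf n}$ we have
\begin{equation}
|(a+j)(b+j)|>4|ab|\qquad\text{for all }j\geqslant1 .
\end{equation}
This is clear if $a$ and $b$ are both near zero. If $a$ is near zero and $b$ is near $-n<0$, only $j=n$ needs attention. There the ratio $|(a+n)(b+n)|/|ab|$ is close to $|b+n|/|a|\geqslant10$. The case with $a$ and $b$ exchanged is the same.

Therefore, for $j\geqslant1$, the product $H(g;a+j,b+j)$ is holomorphic in $|g|\leqslant2|ab|$ and bounded uniformly in $j$. Cauchy's estimate gives
\begin{equation}
|(ab)^R\,h_R(a+j,b+j)|\leqslant C\,2^{-R},\qquad j\geqslant1 .
\end{equation}
For $j=0$ we split off the first factor in Eq.~\eqref{eq:H} and find
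\begin{multline}
(ab)^Rh_R(a,b)=\sum_{r=0}^R(ab)^r\,h_r(a+1,b+1)\\
\longrightarrow\ H(ab;a+1,b+1)=\prod_{j\geqslant1}\frac{(a+j)(b+j)}{j\,(a+b+j)}
=\frac{\Gamma(1+a+b)}{\Gamma(1+a)\Gamma(1+b)} .
\end{multline}
Both limits are uniform on the torus, and $\sum|\sigma_{jl}|$ is bounded there by Eq.~\eqref{eq:bound}. So the limit may be taken under the integral and the sum, and only the term $j=l=0$ of Eq.~\eqref{eq:M} survives. This is our main result: \emph{for all $N,M\geqslant0$, all $k$, and all $\mathbf n$ with $n_1n_2=n_3n_4=0$,}
\begin{equation}\label{eq:main}
\boxed{\;w^{\mathbf n}c_{k,\mathbf n}^{N,M}=\oint_{T_{\mathbf n}}\prod_{i=1}^5\frac{dz_i}{2\pi i\,z_i}\;
\frac{\mathcal G(z)\,w^{-z}}{(z_3z_4)^N\,(z_1z_2)^M\,\ell_{k+2}\,\ell_{k-2}}\;}
\end{equation}
\emph{where the function}
\begin{equation}\label{eq:calG}
\mathcal G(z)=\frac{\Gamma(1+z_1+z_2)\,\Gamma(1+z_3+z_4)\,\Gamma(1+z_5)}
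{\Gamma(1+z_2)\,\Gamma(1+z_3)\,\Gamma(1+z_1+z_4)}\prod_{i=1}^5\Gamma(1+\ell_i)
\end{equation}
\emph{is the same for the whole family.} Together with Eq.~\eqref{eq:dec}, this determines $P_{N,M}[K]$ up to terms divisible by $v_1v_2$ or $v_3v_4$. In particular, it gives the complete leading and next-to-leading powers.

The remaining terms need no further integration. Let $\partial_i$ be the derivative with respect to the $i$-th logarithm. If $n_3n_4\neq0$, the first of Eqs.~\eqref{eq:DE} gives
\begin{equation}\label{eq:rec}
c_{\mathbf n}^{N,M}=\frac1{(n_3+\partial_3)(n_4+\partial_4)}
\Big(c_{\mathbf n}^{N-1,M}-\big[w_3w_4\mathsf B\,c^{N,M}\big]_{\mathbf n}\Big).
\end{equation}
On polynomials the inverse operator is a terminating geometric series. The right-hand side contains only lower powers of $w$ and integrals with fewer loops. By Eq.~\eqref{eq:lap} this is also true for $N=0$, and the last source $P_{-1,0}$ is rational. If $n_1n_2\neq0$, we use the second equation in the same way. Induction on $N+M$ and then on $\sum n_i$ determines every coefficient in finitely many steps.

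This also fixes which constants can appear. Euler's constant cancels in Eq.~\eqref{eq:calG}, leaving
\begin{equation}\label{eq:logG}
\log\mathcal G=\sum_{n\geqslant2}\frac{(-1)^n\zeta_n}n
\Big[(z_1+z_2)^n+(z_3+z_4)^n+z_5^n+\sum_i\ell_i^n-z_2^n-z_3^n-(z_1+z_4)^n\Big].
\end{equation}
An integer shift of $z$ multiplies $\mathcal G$ by a rational function with rational coefficients. The recursion and the change of variables $w\to v$ involve only rational numbers. Hence, \emph{at any loop order, the coefficient of any power of the $v_i$ in $c_k^{N,M}$ is a polynomial in $L_1,\dots,L_5$ and $\zeta_2,\zeta_3,\dots$ with rational coefficients.} No other multiple zeta values are needed.

At leading power $w_i=v_i$ and $\tX_i=X_i$. Restoring the $s_i$, we have
\begin{equation}\label{eq:LP}
P_{N,M}[K]=\sum_k\frac{(K,X_k)\,\Pi_k^{N,M}}{s_{k-1}s_ks_{k+1}}+O(v_i),\qquad
\Pi_k^{N,M}=\CT\frac{\mathcal G(z)\,e^{-\sum_iz_iL_i}}{(z_3z_4)^N(z_1z_2)^M\,\ell_{k+2}\ell_{k-2}} .
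\end{equation}
Here $\CT$ is the constant term of the Laurent series, with each $1/\ell_i$ expanded in inverse powers of $z_i$. The polynomial $\Pi_k^{N,M}$ has uniform weight $2(N+M+1)$. For $K=X_i$ the normalized DCI integral is $\Pi_{i+2}^{N,M}+\Pi_{i-2}^{N,M}+O(v_i)$.

\section{Application to the pentabox ladder}

Consider the $(N+1)$-loop integral $PB_N=s_3s_4P_{N,0}[X_1]$. It is the one-loop box for $N=0$ and the DCI pentabox for $N=1$. In this section we write $\Pi_k=\Pi_k^{N,0}$ and $\Pi=\Pi_3+\Pi_4$, so that
\begin{equation}
PB_N=\Pi+\sum_iv_iE_i+O(v_iv_j).
\end{equation}

For $M=0$ the residues in $z_1,z_2,z_5$ in Eq.~\eqref{eq:LP} are elementary. For $k=4$, for instance, there is a simple pole at $z_5=0$, a double pole at $z_1=0$, and simple poles at $z_2=0$ and $z_2=z_4$. We put $a=-z_3$, $b=-z_4$, $S(x)=\psi(1+x)-\psi(1)$, and
\[
U=v_3^a(v_2v_4)^b\,\Gamma(1-a-b)\Gamma(1+a+b),\qquad
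W=v_3^av_4^b\,\Gamma(1-a-b)\Gamma(1+a)\Gamma(1+b).
\]
Denoting Taylor coefficients by square brackets, we obtain
\begin{align}
\Pi_1&=[a^{N+1}b^{N+1}]\,W,\qquad\qquad \Pi_5=[a^{N+1}b^{N+1}]\,(U-W),\label{eq:Pi15}\\
\Pi_4&=[a^Nb^{N+1}]\,\Big\{U\big(L_1+S(-a)\big)-W\big(L_1+S(-a)+S(-b)\big)\Big\}.\label{eq:Pi4}
\end{align}
The reflection $2\leftrightarrow5$, $3\leftrightarrow4$ is a symmetry of $P_{N,0}$. It gives $\Pi_2$ from $\Pi_5$ and $\Pi_3$ from $\Pi_4$.

For $N=1$ Eq.~\eqref{eq:Pi4} reads
\begin{multline}
\Pi_4=\tfrac12L_1L_2L_3(2L_4+L_2)+\big(2L_1L_2+L_1L_4+L_3L_4-L_2L_4-\tfrac12L_2^2\big)\zeta_2\\
+(L_3-L_1)\zeta_3+\tfrac52\zeta_4 .
\end{multline}
Adding its reflection, we recover the pentabox of Refs.~\cite{BLO,Lee}. For brevity we display the next two orders only at the symmetric point $L_i=L$:
\begin{align}
\Pi\big|_{N=2}={}&\tfrac76L^6+\tfrac{17}2\zeta_2L^4-\tfrac{13}3\zeta_3L^3+27\zeta_4L^2
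+4(\zeta_2\zeta_3-\zeta_5)L+\tfrac{77}8\zeta_6+2\zeta_3^2,\label{eq:3L}\\
\Pi\big|_{N=3}={}&\tfrac5{24}L^8+\tfrac{265}{72}\zeta_2L^6-\tfrac{23}{12}\zeta_3L^5+\tfrac{379}8\zeta_4L^4
-\tfrac43(7\zeta_2\zeta_3+5\zeta_5)L^3\nonumber\\
&+\big(\tfrac{1429}{16}\zeta_6+\zeta_3^2\big)L^2+(16\zeta_3\zeta_4+6\zeta_2\zeta_5-10\zeta_7)L
+\tfrac14\zeta_8+9\zeta_2\zeta_3^2+6\zeta_3\zeta_5 .\label{eq:4L}
\end{align}
Equation \eqref{eq:3L} agrees with Eq.~(51) of Ref.~\cite{three}. The four-loop result \eqref{eq:4L} and all higher orders appear to be new.

We turn to the power corrections. For $K=X_1$ the coefficients in Eq.~\eqref{eq:dec} are
\[
\kappa=(-2v_3v_4,\ v_4,\ 1,\ 1-v_2-v_1v_3,\ v_3).
\]
The dependence on the $d_i$ combines into
\begin{equation}\label{eq:dfac}
\frac{w^{-z}}{d_{k-1}d_kd_{k+1}}=v^{-z}\prod_{i=2,3,5}d_i^{-\lambda_i-\ell_i}.
\end{equation}
Terms linear in $v_i$ come from $\kappa$, from Eq.~\eqref{eq:dfac}, and from the torus with $n_i=1$. We bring this torus to the origin by the shift $z_i\to z_i-1$, after which $z_i$ is the largest variable. For $k=3,4$ the shift multiplies the integrand of Eq.~\eqref{eq:main} by $w_if_i$, where
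\begin{gather*}
f_1=\frac{z_1(z_1+z_4)(1+\ell_3)}{(1-z_1)^2(z_1+z_2)},\qquad
f_3=\frac{z_3^{N+2}\,(\lambda_5+\ell_5)}{(z_3-1)^{N+1}(z_3+z_4)\,\ell_3},\\
f_5=\frac{(\lambda_2+\ell_2)(1+\ell_3)}{(z_5-1)(\lambda_5+\ell_5-1)} .
\end{gather*}
In $f_1$ we may replace $z_1(z_1+z_4)/(z_1+z_2)$ by $z_1+z_4-z_2$, because the two agree at the poles $z_2=0$ and $z_2=z_4$. The pole in $z_1$ is then double, so terms of order $z_1^2$ drop out. We add the contributions of $k=3$ and $k=4$ using $\ell_2+\ell_5=-z_3-z_4$, and we replace $z_i$ by $-\partial_i$ in regular factors. With $D=\partial_5-\partial_3$ and $\bar D=\partial_2-\partial_4$, the result for any $N$ is
\begin{align}
E_1={}&\big[(1+D)(1+\bar D)-(D+\bar D+2D\bar D)\,\partial_1\big]\,\Pi,\label{eq:E1}\\
E_5={}&\frac{(\partial_3+\partial_4)(1+D+\partial_1)}{(1+\partial_5)(1+D)}\;\Pi_3,\label{eq:E5}\\
E_3={}&\Pi_5+(1+\partial_3+\partial_4)\,\Pi_4\nonumber\\
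&+\CT\frac{z_3^2\,(1-z_3-z_4)\;\mathcal G(z)\,e^{-\sum_iz_iL_i}}
{(z_3-1)^{N+1}\,z_4^N\,z_1\,(z_3+z_4)(z_3-z_1)(z_2-z_4)} .\label{eq:E3}
\end{align}
In the last line the expansion is for $1\gg|z_3|\gg|z_1|,|z_2|\gg|z_4|$. The coefficients $E_2$ and $E_4$ are the reflections of $E_5$ and $E_3$.

For $N=0$ these formulas give $E_2=\dots=E_5=0$ and
\begin{equation}\label{eq:boxNLP}
E_1=L_1(L_2+L_5)+2\zeta_2+2L_1-2 .
\end{equation}
This agrees with the one-loop box, which equals $[L_1(L_2+L_5)+2\,\mathrm{Li}_2(1-v_1)]/(1-v_1)$ up to $O(v_2v_5)$. For $N=1$ we find, for example,
\begin{multline}
E_5=(L_1+1)L_5\big(L_3+L_4+\tfrac12L_5-1\big)-(L_1+2)(L_3+L_4)+L_1\\
+(L_1+L_3+L_4-L_5+2)\zeta_2+\zeta_3 .
\end{multline}
At this order $\sum_iv_iE_i$ coincides term by term with the power correction printed in Ref.~\cite{Lee}, except for the overall sign.

The sign can be settled without Eq.~\eqref{eq:main}. By Eq.~\eqref{eq:DE}, the terms free of powers of $v_3$ and $v_4$ obey $\partial_3\partial_4PB_1=PB_0$. So $\partial_3\partial_4$ must map the two-loop coefficient of $v_1$ to Eq.~\eqref{eq:boxNLP}. Our coefficient has this property, while the printed one gives minus Eq.~\eqref{eq:boxNLP}. The printed correction should therefore be multiplied by $-1$.

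\section{Conclusion and outlook}

We have obtained the slightly off-shell expansion of the integrals \eqref{eq:P} for any number of loops and to any power. The only transcendental input is the product of $\Gamma$-functions \eqref{eq:calG}. Adding a box to one of the ladders divides the integrand of Eq.~\eqref{eq:main} by $z_3z_4$ or $z_1z_2$.

The same formula covers the other two-loop integrals of Ref.~\cite{Lee}. At leading power,
\begin{equation}
DB_{\rm off}=\Pi_1^{1,0}+\Pi_2^{1,0},\qquad DB_5=\Pi_4^{1,0}+\Pi_5^{1,0},\qquad
PB_{\text{non-DCI}}=\frac1{s_1}\sum_k\frac{\Pi_k^{1,0}}{s_{k-1}s_ks_{k+1}} .
\end{equation}
The five polynomials $\Pi_k^{1,0}$ are exactly the five brackets in the non-DCI result of that paper. This explains why the scalar pentabox is as simple as the DCI one: they are the components $K=X_\infty$ and $K=X_1$ of one conformally covariant vector. Equations \eqref{eq:Pi15} and \eqref{eq:Pi4} extend all three results to any loop order.

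At three loops, the integrals of Ref.~\cite{three} correspond to
\begin{gather*}
\mathcal I_1=\mathcal I_4=\mathcal I_{4'}=\Pi_5^{2,0}+\Pi_1^{2,0},\qquad
\mathcal I_2=\mathcal I_6=\Pi_3^{2,0}+\Pi_4^{2,0},\\
\mathcal I_3=\Pi_1^{1,1}+\Pi_2^{1,1},\qquad \mathcal I_7=\Pi_2^{1,1}+\Pi_3^{1,1},
\end{gather*}
with the relabelling $L_i\to L_{i+1}$ in the second line. The last two integrals test the case of two ladders. For them we have compared the terms of sixth order in the logarithms and the constant terms, $28\zeta_6-3\zeta_3^2$ and $28\zeta_6-4\zeta_3^2$, and found agreement. There is also a check at all loop orders. The integrals $P_{N+1,M}[X_2]$ and $P_{N,M+1}[X_3]$ are the same chain of boxes, and Eq.~\eqref{eq:LP} gives the same integrand for both at the pole $z_5=0$.

Our family does not exhaust the five-point amplitude. At three loops it misses $\mathcal I_5$ and $\mathcal I_8$, for which Ref.~\cite{three} found regions that did not reduce to $\Gamma$-functions. It is therefore not sufficient to decide between the four-loop predictions of Refs.~\cite{amp,BFKS}. We have also shown only that the series \eqref{eq:series} is asymptotic, and have not studied its convergence.

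The representation \eqref{eq:mu} and the Laplace equation apply to a ladder attached to any conformal graph. It is natural to try the limit of long ladders on graphs with a two-loop core, and on six-point integrals.

\end{document}
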